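\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\DeclareMathOperator{\ind}{ind}
\newcommand{\E}{\mathbb{E}}

\title{The largest inducibilities of ordered graphs and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{inducibility} $\ind(H)$ of an ordered graph $H$ on $k$ vertices is the largest limiting proportion of $k$-sets that can induce $H$ in a large ordered graph. It bounds the packing density of any permutation whose inversion graph is $H$. The edge-statistics theorem implies that $\ind(H)\le 1/e+o(1)$ as $k\to\infty$, unless $H$ is complete or empty.

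We solve this extremal problem exactly for every $k\ge3$. The maximum is
\[\alpha_k=\max_{0\le x<1}\frac{kx(1-x)^{k-1}}{1-x^k},\]
it is attained by exactly four ordered graphs, and an iterated blow-up is optimal. In particular, up to symmetry, $1\,k\,(k-1)\cdots2$ is the unique non-monotone permutation of length $k$ with the largest packing density.

We also determine $\log\ind(H)$ up to an absolute constant factor for every ordered graph, and do the same for the packing density of every permutation. Finally, we prove the sharp bound $\ind(H)=O(\ell^{-1/2})$, where $\ell$ is the number of vertices outside a longest interval of twins.
\end{abstract}

\section{Introduction}

\subsection{Notation and definitions}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies are required to preserve the order. Throughout, $H$ is an ordered graph on $[k]=\{1,\dots,k\}$. We put $h(i,j)=1$ if $ij$ is an edge and $h(i,j)=0$ otherwise. If $I(H,n)$ is the greatest number of induced copies of $H$ in an ordered graph on $n$ vertices, then the \emph{inducibility} of $H$ is
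\[\ind(H)=\lim_{n\to\infty}I(H,n)\Big/\binom nk.\]
The ratio is nonincreasing in $n$ by averaging, so the limit exists. It is unchanged if we complement $H$ or reverse its order.

We mostly work in a continuous model. Let $W:[0,1]^2\to\{0,1\}$ be symmetric and measurable, and call $x$ and $y$ adjacent if $W(x,y)=1$. Take $k$ independent uniform points of $[0,1]$ and sort them as $X_1<\dots<X_k$. Let $p(H,W)$ be the probability that they induce $H$. The next fact is standard.

\begin{proposition}
$\ind(H)=\sup_W p(H,W)$.
\end{proposition}

\begin{proof}
An ordered graph on $[n]$ defines a function $W$ on replacing its vertices by consecutive intervals of length $1/n$. The $k$ points fall in different intervals with probability $1-O(k^2/n)$, which gives one inequality. Conversely, the ordered graph induced by $n$ random points has expected $H$-density $p(H,W)$.
\end{proof}

Call $b\in[k-1]$ a \emph{boundary} of $H$ if $h(w,b)\ne h(w,b+1)$ for some vertex $w\notin\{b,b+1\}$. Such a $w$ is a \emph{witness} for $b$. Cutting $[k]$ after every boundary divides it into intervals, the \emph{blocks} of $H$. Swapping two consecutive vertices of a block preserves adjacency, and hence so does every permutation of a block. Thus each block is complete or empty, and two blocks are joined completely or not at all.

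For nonnegative integers $r_1,\dots,r_s$ with sum $n$, set
\[M(r_1,\dots,r_s)=\frac{n!}{n^n}\prod_{i=1}^s\frac{r_i^{r_i}}{r_i!},\]
where $0^0=1$. This is the largest possible probability that $n$ independent, identically distributed labels take the value $i$ exactly $r_i$ times for each $i$. We write $M(H)$ for its value at the block sizes of $H$, and $\ell(H)$ for the number of vertices outside a largest block.

Finally, $K_a$ and $E_a$ are the complete and empty ordered graphs on $a$ vertices, and $H_1\oplus H_2$ is $H_1$ followed by $H_2$, with no edges between them. An \emph{end-star} is a spanning star centred at the first or the last vertex.

\subsection{Previous work on inducibility and packing}

Pippenger and Golumbic~\cite{PG} introduced the inducibility of unordered graphs. Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} asked how large it can be for a $k$-vertex graph that is neither complete nor empty, and conjectured the answer $1/e+o(1)$. This is a consequence of their edge-statistics conjecture, which was proved through the work of Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}. Ueltzen~\cite{U} then described the large graphs whose inducibility is close to $1/e$, and those whose inducibility is bounded away from zero.

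Forgetting the order, one obtains $\ind(H)\le1/e+o(1)$ for ordered graphs too. This does not identify the maximum for any given $k$. It also loses the effect of the order: a single edge with $k-2$ isolated vertices has unordered inducibility tending to $1/e$, whereas most of its orderings have inducibility tending to zero (see Corollary~\ref{log}).

For permutations the corresponding parameter is the \emph{packing density}. Galvin, Kleitman and Stromquist showed that $132$ has packing density $\alpha_3=2\sqrt3-3$ (see~\cite{AAHHS}), and Price~\cite{P} showed that $1\,k\,(k-1)\cdots2$ has packing density $\alpha_k$. Other layered patterns were treated by Albert, Atkinson, Handley, Holton and Stromquist~\cite{AAHHS} and by H\"ast\"o~\cite{Ha}. Slia\v can and Stromquist~\cite{SS} gave close bounds for the remaining patterns of length four. These results identify the most packable non-monotone pattern for $k\le4$. We know of no earlier determination for any $k\ge5$.

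The number $\alpha_k$ is also the inducibility of the directed out-star on $k$ vertices. This is due to Falgas-Ravry and Vaughan~\cite{FRV} for $k=3,4$, and to Huang~\cite{Hu} in general. So the value of our extremal example is known, and our task is to bound all of its competitors.

\subsection{Conditioning on part of a sample}

Most of our upper bounds come from revealing some of the $k$ random points and showing that the others are unlikely to fit. We do this in two ways.

The first is to reveal the points of prescribed \emph{ranks}. The hidden points remain uniform in the gaps, and no error term depending on $k$ arises. This is what allows an exact answer for all $k$.

The second is to reveal a random half of the points. Arguments that expose a random set in stages are familiar from work on edge-statistics~\cite{FS,KST,MMNT}. Here the revealed points locate the boundaries of $H$, after which the hidden points must fall into prescribed regions in prescribed numbers.

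\subsection{Results and structure of the paper}

Our results are summarised below. In the table, $H$ has $k\ge3$ vertices and $s\ge2$ blocks; the latter condition just says that $H$ is neither complete nor empty.

\begin{center}
\begin{tabular}{l p{6.1cm} l}
Result & Sharpness & Where\\ \hline
$\ind(H)\le\alpha_k$ & Equality exactly for end-stars and their complements. & Theorem~\ref{max}\\[2pt]
$M(H)\le\ind(H)\le16^sM(H)$ & A factor exponential in $s$ is needed. & Theorem~\ref{general}\\[2pt]
$\ind(H)\le M(H)^{1/73}$ & Sharp up to the value of the exponent. & Theorem~\ref{general}\\[2pt]
$\ind(H)=O(\ell(H)^{-1/2})$ & Sharp up to a constant factor when $s=2$. & Theorem~\ref{root}\\ \hline
\end{tabular}
\end{center}

Section~2.1 collects some basic tools. Sections~2.2 and~2.3 treat ordered graphs with at least three blocks and with two blocks, and together prove Theorem~\ref{max}. The general estimates are proved in Sections~2.4 and~2.5. In Section~3 we transfer all of these results to permutations.

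\section{Main results}

\subsection{Basic estimates}

\begin{lemma}\label{cond}
Let $A\subseteq[k]$ and condition on $(X_i)_{i\in A}$. For each maximal interval $I$ of $[k]\setminus A$, the points $(X_i)_{i\in I}$ form a sorted sample of independent uniform points from the corresponding gap, and these samples are independent. In particular, $\ind(H)\le\ind(H[I])$ for every interval $I\subseteq[k]$.
\end{lemma}

\begin{proof}
The vector $(X_1,\dots,X_k)$ has constant density on $\{0<x_1<\dots<x_k<1\}$. Fixing the coordinates in $A$ leaves a product of simplices, one for each gap. For the last assertion take $A=[k]\setminus I$ and rescale the gap to $[0,1]$.
\end{proof}

To estimate $M$, put $f(r)=r^re^{-r}/r!$, so that
\begin{equation}\label{Mf}
M(r_1,\dots,r_s)=\frac{f(r_1)\cdots f(r_s)}{f(r_1+\dots+r_s)}.
\end{equation}
We have $f(0)=1$. For $r\ge1$ the ratio $f(r)/f(r+1)=e(1+1/r)^{-r}$ exceeds $1$ and decreases with $r$, and Stirling's inequalities give $\sqrt{2\pi r}\le1/f(r)\le e\sqrt r$. If the $r_i$ are positive and $r_1$ is the largest, it follows that
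\begin{equation}\label{Mbounds}
\prod_{i=2}^s(e^2r_i)^{-1/2}\le M(r_1,\dots,r_s)\le\prod_{i=2}^s(2r_i)^{-1/2}.
\end{equation}
For the lower bound use $f(r_1)\ge f(\sum r_i)$. For the upper bound use $\sum r_i\le sr_1$, together with $e\sqrt{s/(2\pi)}\le\pi^{(s-1)/2}$ for $s\ge2$.

\subsection{Three or more blocks}

We give two configurations, each of which forces $\ind(H)\le1/e$, and then show that three blocks cannot avoid both. The first extends the bound of $2/9$ obtained in~\cite{AAHHS} for the permutations $1342$ and $2413$.

\begin{lemma}\label{word}
Suppose that an interval $I\subseteq[k]$ contains $b$ and $b'+1$, where $b<b'$ are boundaries that each have a witness outside $I$. Then $\ind(H)\le2/9$.
\end{lemma}

\begin{proof}
Condition on the points with ranks outside $I$, and let the \emph{type} of any other point be its adjacency vector to these points. To induce $H$, the types along $I$ must spell a prescribed word whose letter changes at least twice. Two successive changes give a consecutive subword $uv^mw$ with $m\ge1$ and $u\ne v\ne w$. Condition also on the points outside this subword. By Lemma~\ref{cond}, what remains is a sorted sample of $m+2$ independent, identically distributed points.

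If $u\ne w$, their types have the right multiplicities with probability at most $M(1,m,1)$. If $u=w$, this probability is at most $M(2,m)=2M(1,m,1)$. In that case the two points of type $u$ must also lie on opposite sides of a chosen point of type $v$. Given the types and that point, they are independent and identically distributed, so this has probability at most $1/2$.

In both cases the bound is $M(1,m,1)=e^{-2}f(m)/f(m+2)$. This is largest at $m=1$, where it equals $2/9$.
\end{proof}

A \emph{corner} of $H$ consists of vertices $i<j$, $i'\in\{i-1,i+1\}$ and $j'\in\{j-1,j+1\}$, with $i'\ne j$ and $j'\ne i$, such that
\[h(i',j)=h(i,j')\ne h(i,j).\]
In other words, an entry above the diagonal of the adjacency matrix differs from both a vertical and a horizontal neighbour. The corner is \emph{wide} if $|i'-j'|\ge2$.

\begin{lemma}\label{wide}
If $H$ has a wide corner, then $\ind(H)\le1/e$.
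\end{lemma}

\begin{proof}
By complementing, assume $h(i,j)=1$. Given all points other than $X_{i'}$ and $X_{j'}$, these two are independent and uniform in their gaps. Let $a$ be the conditional probability that $W(X_{i'},X_j)=0$, and $b$ the conditional probability that $W(X_i,X_{j'})=0$. Then
\[p(H,W)\le\E\big[W(X_i,X_j)ab\big]\le\tfrac12\E\big[W(X_i,X_j)a^2\big]+\tfrac12\E\big[W(X_i,X_j)b^2\big].\]
We show that the first expectation on the right is at most $1/e$; the second is treated in the same way.

Condition now on all points other than $X_i$ and $X_{i'}$. Rescale their common gap to $[0,1]$, reflecting if necessary so that $X_{i'}<X_i$. Then $X_i$ has density $2y$. Let $Z\subseteq[0,1]$ be the set of non-neighbours of $X_j$ in the gap, let $m$ be its measure, and put $A(y)=|Z\cap[0,y]|$. When $X_i=y$ we have $a=A(y)/y$, so the conditional expectation is
\[2\int_{[0,1]\setminus Z}\frac{A(y)^2}{y}\,dy.\]
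We may assume $m>0$. Put $u(y)=y-A(y)$. As $A^2/(A+u)$ increases with $A$, the integrand is at most $m^2/(m+u(y))$. The map $u$ sends Lebesgue measure on $[0,1]\setminus Z$ to Lebesgue measure on $[0,1-m]$. The conditional expectation is therefore at most
\[2\int_0^{1-m}\frac{m^2}{m+u}\,du=m^2\ln\frac1{m^2}\le\frac1e.\qedhere\]
\end{proof}

The remaining corners are handled by passing to a tournament.

\begin{lemma}\label{corner}
If $H$ has any corner, then $\ind(H)\le1/e$.
\end{lemma}

\begin{proof}
A corner that is not wide has $i'=i+1$, $j'=j-1$ and $j-i\in\{2,3\}$. By Lemma~\ref{cond} and complementation, we may assume that $i=1$, $j=k\in\{3,4\}$ and $h(1,k)=1$.

For $x<y$, direct $x\to y$ if $W(x,y)=0$ and $y\to x$ otherwise. The measure $d^+(x)$ of the out-neighbourhood of $x$ has mean $1/2$. So three random points form a cyclic triangle with probability $1-3\int_0^1 d^+(x)^2\,dx\le1/4$. If $k=3$, then $13$ is the only edge of $H$. Each copy of $H$ is then a cyclic triangle, and $\ind(H)\le1/4$.

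Let $k=4$, so that $h(1,3)=h(2,4)=0$. If $23$ is an edge, there is a wide corner at the pair $2,3$. If $12$ is an edge, Lemma~\ref{word} applies with $I=\{2,3,4\}$, and if $34$ is an edge it applies with $I=\{1,2,3\}$. We may thus assume that $14$ is the only edge.

For $z<w$ with $W(z,w)=0$, consider the points $x<z$ with $W(x,z)=0$. Let $a(z,w)$ be the measure of those adjacent to $w$, and $b(z,w)$ the measure of the others. Integrating over all such pairs $z<w$, we have
\[p:=p(H,W)\le24\int ab.\]
Put $q_1=12\int a^2$ and $t_1=12\int b^2$. By Cauchy--Schwarz, $p^2\le4q_1t_1$. Here $q_1$ is the probability that the edge set of the sample is $\{14,24\}$ or $\{12,14,24\}$, and $t_1$ is the probability that it is $\emptyset$ or $\{12\}$. Reversing the order gives $p^2\le4q_2t_2$, where $q_2$ corresponds to $\{13,14\}$ or $\{13,14,34\}$, and $t_2$ to $\emptyset$ or $\{34\}$.

The events defining $p,q_1,q_2$ are disjoint; let $\sigma=p+q_1+q_2$. On each of them the sample contains two cyclic triangles. The expected number of cyclic triangles is at most $1$, so $\sigma\le1/2$. Also $t_1,t_2\le1-\sigma$. Since $(\sigma-p)(1-\sigma)$ increases for $\sigma\le1/2$,
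\[2p^2\le4(\sigma-p)(1-\sigma)\le1-2p.\]
Hence $p\le(\sqrt3-1)/2<0.3661<1/e$.
\end{proof}

\begin{proposition}\label{three}
If $H$ has at least three blocks, then $\ind(H)\le1/e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{corner} we may assume that $H$ has no corner. Suppose that $w<b$ is a witness for a boundary $b$, and let $w'<b$ be a vertex consecutive to $w$. Then $h(w',b)=h(w,b)$, as otherwise there is a corner at the pair $w,b$. Likewise $h(w',b+1)=h(w,b+1)$. So $w'$ is a witness too. It follows that if one vertex before $b$ is a witness for $b$, then all of them are. The same holds for the vertices after $b+1$. In particular, every boundary is witnessed by $1$ or by $k$.

Take boundaries $b<b'$. If both are witnessed by $1$, apply Lemma~\ref{word} with $I=[k]\setminus\{1\}$. If both are witnessed by $k$, apply it with $I=[k-1]$. If $b$ is witnessed by $1$ and $b'$ by $k$, apply it with $I=[k]\setminus\{1,k\}$.

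In the remaining case, $b$ is witnessed by $k$ and $b'$ by $1$. Then $b'+1$ is a witness for $b$, and $b$ is a witness for $b'$. Hence $h(b,b'+1)$ differs from both $h(b+1,b'+1)$ and $h(b,b')$. This is a corner, a contradiction.
\end{proof}

\subsection{Two blocks}

For the ordered graphs that remain, we pass to directed graphs and apply Zykov symmetrisation. This technique was used for inducibility by Brown and Sidorenko~\cite{BS} and, for directed graphs, by Huang~\cite{Hu}. We include the argument for completeness.

\begin{lemma}\label{zykov}
Let $H=K_{a_1}\oplus\dots\oplus K_{a_m}$. Then $\ind(H)$ is at most the supremum of
\[\frac{k!}{a_1!\cdots a_m!}\sum x_{i_1}^{a_1}\cdots x_{i_m}^{a_m}\]
over all finite tournaments and all probability vectors $x$ on their vertices. The sum is over sequences with $i_p\to i_q$ whenever $p<q$.
\end{lemma}

\begin{proof}
Given an ordered graph $G$, let $D(G)$ be the oriented graph with an arc $u\to v$ whenever $u<v$ and $uv\notin E(G)$. Each induced copy of $H$ in $G$ is an induced copy of $D(H)$ in $D(G)$. Call two vertices \emph{clones} if they have the same in-neighbours and the same out-neighbours. Any two non-adjacent vertices of $D(H)$ are clones.

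Among the $n$-vertex oriented graphs with the most induced copies of $D(H)$, choose one with the most pairs of clones. Suppose that $u,v$ are non-adjacent but are not clones. Let $c_u$ count the copies containing $u$ but not $v$, and define $c_v$ similarly. Replacing $v$ by a clone of $u$ preserves every copy containing both, so it increases the number of copies by at least $c_u-c_v$. The same holds with $u$ and $v$ exchanged, so $c_u=c_v$. We may assume that $u$ has at least as many clones as $v$. Replacing $v$ then increases the number of pairs of clones, a contradiction.

The chosen oriented graph is therefore a blow-up of a tournament, with independent parts of sizes $x_in$. It contains $\sum\prod_j\binom{x_{i_j}n}{a_j}$ copies, and the lemma follows on letting $n\to\infty$.
\end{proof}

The resulting optimisation problems are of the kind studied for layered permutations in~\cite{AAHHS,Ha,P}. We first recover the known value $\alpha_k$ in our setting.

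\begin{proposition}\label{star}
For $k\ge3$ we have $\ind(K_{k-1}\oplus K_1)=\alpha_k$.
\end{proposition}

\begin{proof}
Fix $0<x<1$, and join two points when they lie in the same interval $[1-x^j,1-x^{j+1})$, $j\ge0$. This iterated construction has density $\sum_{j\ge0}x^{jk}\cdot kx(1-x)^{k-1}$, which gives the lower bound.

For the upper bound, label the weights in Lemma~\ref{zykov} so that $x_1\ge x_2\ge\cdots$. The expression there is at most $k\sum_{i<j}x_i^{k-1}x_j$. Write $x_1=1-x$. By induction on the number of weights, this sum is at most $kx(1-x)^{k-1}+x^k\alpha_k\le\alpha_k$.
\end{proof}

\begin{proposition}\label{small}
We have $\ind(K_2\oplus K_2)\le3/8$, $\ind(K_2\oplus E_2)\le2/5$ and $\ind(K_2\oplus E_3)\le216/625$.
\end{proposition}

\begin{proof}
For the first bound, Lemma~\ref{zykov} requires us to show that $Q=\sum_{i<j}x_i^2x_j^2\le1/16$. Let $S=\sum x_i^2$. If $S\ge1/2$, then $Q\le(\sum_{i<j}x_ix_j)^2=(1-S)^2/4\le1/16$. If $S\le1/2$, then Jensen's inequality gives $\sum x_i^4\ge S^3$, and so $Q\le(S^2-S^3)/2\le1/16$.

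Now let $k\in\{4,5\}$, and put $v_4=2/5$ and $v_5=216/625$. In Lemma~\ref{zykov}, each set of $k-1$ indices contributes at most one term. With the weights in decreasing order, the expression for $K_2\oplus E_{k-2}$ is therefore at most
\[V=\frac{k!}2\sum_{i_1<\dots<i_{k-1}}x_{i_1}^2x_{i_2}\cdots x_{i_{k-1}}.\]
This is the probability that, among $k$ independent indices, the least occurs exactly twice and no other is repeated. We show that $V\le v_k$ by induction on the number of positive weights. With one weight, $V=0$.

Let $x=x_1\in(0,1)$. Let $V'$ be the value of $V$ for the remaining weights after normalisation, and let $D$ be the probability that $k-2$ indices drawn from these weights are distinct. A repeated pair among $k$ draws lies within the first $k-2$ with probability $\theta=\binom{k-2}2/\binom k2$, so $1-D\ge\theta V'$. With $\beta=\binom k2x^2(1-x)^{k-2}$ we get
\[V=\beta D+(1-x)^kV'\le\beta(1-\theta V')+(1-x)^kV'.\]
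The right-hand side is linear in $V'\in[0,v_k]$. At $V'=0$ it is at most $M(2,k-2)\le v_k$. At $V'=v_k$ it is at most $v_k$ provided that
\[R:=\frac{1-(1-x)^k}{\beta}\ge\frac1{v_k}-\theta.\]
Put $t=x/(1-x)$. For $k=4$ we have $R\ge1+\frac23(t+1/t)\ge\frac73=\frac52-\frac16$. For $k=5$, using $t^2\ge t-\frac14$,
\[R\ge1+\frac1{2t}+t+\frac{t^2}2\ge\frac78+\frac1{2t}+\frac{3t}2\ge\frac78+\sqrt3>2.6>\frac{625}{216}-\frac3{10}.\qedhere\]
\end{proof}

We can now prove our exact result.

\begin{theorem}\label{max}
Let $H$ be an ordered graph on $k\ge3$ vertices that is neither complete nor empty. Then
\[\ind(H)\le\alpha_k,\]
with equality if and only if $H$ or its complement is an end-star. For every other such $H$, the inducibility is at most $2/5$ if $k=4$, at most $3/8$ if $k=5$, and at most $1/e$ otherwise.
\end{theorem}

\begin{proof}
Taking $x=1/k$ shows that $\alpha_k>(1-1/k)^{k-1}>1/e$. In particular $\alpha_4>27/64>2/5$ and $\alpha_5>256/625>3/8$. Up to reversal, the complement of an end-star is $K_{k-1}\oplus K_1$. By Proposition~\ref{star} it therefore suffices to prove the last sentence, and by Proposition~\ref{three} we may assume that $H$ has exactly two blocks.

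After complementing, there are no edges between the blocks. Since the boundary has a witness, some block is a clique on at least two vertices. After reversing, the first block is a largest such clique. Let the blocks have sizes $a\ge2$ and $b$. The case $b=1$ is the extremal one, so assume $b\ge2$.

If $a\ge3$, condition on all points except those of ranks $a-1,a,a+1,a+2$. Exactly two of these four must be adjacent to $X_1$, so $\ind(H)\le M(2,2)=3/8$. If also $k\ge6$, we can extend this interval by one rank other than $1$. This gives $\ind(H)\le M(2,3)=216/625<1/e$.

If $a=2$, then $H$ is $K_2\oplus K_2$ or $K_2\oplus E_{k-2}$. Proposition~\ref{small} gives the required bound, together with Lemma~\ref{cond} when $k\ge6$.
\end{proof}

We expect the second largest value to come from blocks of sizes $2$ and $k-2$.

\begin{conjecture}
If $k\ge4$ and $\ell(H)\ge2$, then $\ind(H)\le M(2,k-2)$.
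\end{conjecture}

\subsection{Arbitrary ordered graphs}

We next show that the block sizes alone determine $\log\ind(H)$ up to a constant factor.

\begin{theorem}\label{general}
If $H$ has $s$ blocks, then
\[M(H)\le\ind(H)\le\min\big\{2^{-(s-1)/9},\ 16^sM(H)\big\}.\]
Consequently $M(H)\le\ind(H)\le M(H)^{1/73}$ for every ordered graph $H$.
\end{theorem}

\begin{proof}
Let the blocks be $B_1<\dots<B_s$, with sizes $r_1,\dots,r_s$. Enlarging each $B_i$ to $r_iN$ vertices gives at least $\prod_i\binom{r_iN}{r_i}$ copies of $H$. Letting $N\to\infty$ proves the lower bound.

\emph{The first upper bound.} Choose a witness $w(b)$ for each boundary $b$. Form a graph on the $s-1$ boundaries by joining each $b$ to any boundaries among $b+1$, $b+2$, $w(b)-1$ and $w(b)$. Its average degree is at most $8$, so by Tur\'an's theorem it has an independent set $S$ with $|S|\ge(s-1)/9$.

Any two of the pairs $\{b,b+1\}$ with $b\in S$ are separated by another vertex, and none of these pairs contains the chosen witness of a member of $S$. Condition on all points outside the pairs. In the pair $\{b,b+1\}$, exactly one point must be adjacent to $X_{w(b)}$. By Lemma~\ref{cond} these events are independent, and each has probability at most $1/2$.

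\emph{The second upper bound.} Write $c(i,j)\in\{0,1\}$ for the adjacency between $B_i$ and $B_j$; this is defined for $i=j$ when $r_i\ge2$. For $i<s$, let $B_{j(i)}$ contain a witness for the boundary after $B_i$. Then $c(i,j(i))$ and $c(i+1,j(i))$ are both defined, and they differ.

Mark each of the $k$ random points independently with probability $1/2$. The set $T$ of marked ranks is a uniform subset of $[k]$, independent of the sorted sample. Put $t_i=|T\cap B_i|$, and call $T$ \emph{good} if
\begin{equation}\label{good}
\min\{2,r_i\}\le t_i\le r_i/2+1\qquad\text{for all }i.
\end{equation}
For $r_i=1,2,3,4$ the $i$th condition has probability $\frac12,\frac14,\frac38,\frac58$. For $r_i\ge5$ it has probability at least $\frac12-\frac3{16}$. So $T$ is good with probability at least $4^{-s}$. If $T$ is good, the blocks of $H[T]$ are exactly the sets $T\cap B_i$, since $T\cap B_{j(i)}$ still supplies a witness for the $i$th boundary.

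Let $\mathcal E$ be the event that the sample induces $H$ and $T$ is good. Condition on the marked points, so that the unmarked points are independent and uniform. For $\mathcal E$ to be possible, the marked points must induce an ordered graph with $s$ blocks $C_1<\dots<C_s$ whose sizes $t_i$ satisfy~\eqref{good}. Label each unmarked point $y$ as follows.
\begin{itemize}
\item If $y$ lies between two points of $C_i$, its label is $i$.
\item If $y$ precedes all marked points its label is $1$, and if it follows them all its label is $s$.
\item If $y$ lies between $C_i$ and $C_{i+1}$, its label is $i$ when its adjacency to the first point of $C_{j(i)}$ equals $c(i,j(i))$, and $i+1$ otherwise.
\end{itemize}
The labels are independent and identically distributed. On $\mathcal E$, each point is labelled by its block, so label $i$ occurs exactly $u_i=r_i-t_i$ times. Now $u_i+1\ge r_i/2$, and $f(u)\le(u+1)^{-1/2}$ for all $u\ge0$. By~\eqref{Mf} and the monotonicity of $f$, the conditional probability of $\mathcal E$ is at most
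\[M(u_1,\dots,u_s)\le M(H)\prod_{i=1}^s\frac{f(u_i)}{f(r_i)}\le(e\sqrt2)^sM(H)\le4^sM(H).\]
Thus $4^{-s}p(H,W)\le4^sM(H)$, as required.

The final assertion is trivial for $s=1$. For $s\ge2$ we have $\ind(H)\le2^{-s/18}$, and so $\ind(H)^{73}\le2^{-4s}\cdot16^sM(H)=M(H)$.
\end{proof}

Combining this with~\eqref{Mbounds} gives a formula that can be read off from $H$.

\begin{corollary}\label{log}
If the block sizes of $H$ are $r_1\ge r_2\ge\dots\ge r_s$, then
\[\log\frac1{\ind(H)}=\Theta\Big(\sum_{i=2}^s\log(2r_i)\Big),\]
with absolute implied constants. In particular, a family of ordered graphs has inducibilities bounded away from zero if and only if $\ell$ is bounded on it.
\end{corollary}

The factor $16^s$ cannot be made subexponential. Join $i,j\in[k]$ when $i-j$ is odd. For $k\ge3$ this ordered graph has $k$ blocks, so $M(H)=k!/k^k=e^{-k+o(k)}$. The same rule on $[n]$ shows that $\ind(H)\ge2^{1-k}$. So the constant in the following question lies between $1/73$ and $\ln2$.

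\begin{question}
What is the largest $c$ such that $\ind(H)\le M(H)^c$ for every ordered graph $H$?
\end{question}

\subsection{Distance from a single block}

Theorem~\ref{general} shows that $\ind(H)$ decays at least as fast as a power of $\ell(H)$. Using just one boundary, we can find the correct power.

\begin{theorem}\label{root}
There is an absolute constant $C$ such that $\ind(H)\le C\ell(H)^{-1/2}$ whenever $\ell(H)\ge1$. If $H$ has two blocks, then $\ind(H)\ge e^{-1}\ell(H)^{-1/2}$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{general} and~\eqref{Mbounds}. For the upper bound we may assume that $\ell=\ell(H)$ is large. We may also assume that $s\le\sqrt k/2$, since otherwise $2^{-(s-1)/9}=O(k^{-1/2})$.

Remove $\lfloor\ell/4\rfloor$ vertices from each end of $[k]$. The remaining interval $J$ has at least $k/2$ vertices and is longer than every block. Some block $B$ therefore meets $J$ in at least $k/(2s)\ge\sqrt k$ vertices, and at one end of $B$ there is a boundary $b$ with $b,b+1\in J$. After reversing the order if necessary, $\ell/4<b\le k/2$. Let $w$ be a witness for $b$.

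Mark points as in the previous proof, and put $t=|T\cap[b]|$. This time call $T$ good if $b,b+1,w\in T$, if $|T\cap B|\ge|B|/4$, and if
\begin{equation}\label{range}
|t-b/2|\le2\sqrt b,\qquad|T|-t\le3(k-b)/4.
\end{equation}
The three specified vertices are marked with probability $1/8$. By Chebyshev's inequality, the other three conditions fail with probabilities at most $4/|B|$, $1/16$ and $4/(k-b)$. Hence $T$ is good with probability at least $1/20$.

Condition on the marked points, and let $F$ be the ordered graph that they induce. Call $t$ a \emph{candidate} if it satisfies~\eqref{range} and is a boundary of $F$ at one end of a block of size at least $\sqrt b/4$. The candidates lie in an interval of length $4\sqrt b$. At most $18$ such blocks have an end there, so there are at most $36$ candidates.

If the sample induces $H$ and $T$ is good, then $t=|T\cap[b]|$ is a candidate, and exactly $b-t$ unmarked points precede the $t$th marked point. For a fixed candidate, this prescribes the numbers of unmarked points on the two sides of a fixed point. Both numbers are at least $b/4$ by~\eqref{range}, so by~\eqref{Mbounds} the probability is at most $\sqrt{2/b}$. We conclude that
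\[p(H,W)\le20\cdot36\sqrt{2/b}=O(\ell^{-1/2}).\qedhere\]
\end{proof}

\section{An application to permutations}

\subsection{The largest packing density}

The \emph{packing density} $\delta(\pi)$ of a permutation $\pi$ of $[k]$ is the limit, as $n\to\infty$, of the largest proportion of $k$-term subsequences of a permutation of $[n]$ that are order-isomorphic to $\pi$. The \emph{inversion graph} $G_\pi$ joins $i<j$ when $\pi(i)>\pi(j)$. Occurrences of $\pi$ in $\sigma$ are precisely the induced copies of $G_\pi$ in $G_\sigma$, so
\begin{equation}\label{transfer}
\delta(\pi)\le\ind(G_\pi).
\end{equation}

\begin{theorem}
Every non-monotone permutation $\pi$ of length $k\ge3$ has $\delta(\pi)\le\alpha_k$. Equality holds exactly for
\[1\,k\,(k-1)\cdots2,\qquad(k-1)\cdots2\,1\,k,\qquad k\,1\,2\cdots(k-1),\qquad2\,3\cdots k\,1.\]
For $k\ge6$, every other non-monotone permutation has $\delta(\pi)\le1/e$.
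\end{theorem}

\begin{proof}
The graph $G_\pi$ is complete or empty only when $\pi$ is monotone. It is an end-star or the complement of one exactly for the four permutations listed. The upper bounds thus follow from~\eqref{transfer} and Theorem~\ref{max}.

The construction in Proposition~\ref{star} is a limit of inversion graphs of permutations made of decreasing layers placed in increasing order. This gives Price's lower bound $\delta((k-1)\cdots1\,k)\ge\alpha_k$. The other three permutations are obtained from this one by reversal and complementation.
\end{proof}

\subsection{Other permutations}

A position $i$ is a boundary of $G_\pi$ precisely when $|\pi(i+1)-\pi(i)|\ge2$. The blocks of $G_\pi$ are therefore the \emph{runs} of $\pi$, by which we mean the maximal strings of consecutive positions along which the value changes by $1$ at each step.

\begin{theorem}
Let $\pi$ have run lengths $r_1\ge\dots\ge r_s$, where $s\ge2$. Put $M=M(r_1,\dots,r_s)$ and $\ell=r_2+\dots+r_s$. Then
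\[M\le\delta(\pi)\le\min\big\{16^sM,\ M^{1/73},\ 2^{-(s-1)/9},\ C\ell^{-1/2}\big\},\]
where $C$ is an absolute constant. In particular, $\log(1/\delta(\pi))=\Theta\big(\sum_{i\ge2}\log(2r_i)\big)$.
\end{theorem}

\begin{proof}
The upper bounds follow from~\eqref{transfer} and Theorems~\ref{general} and~\ref{root}. For the lower bound, replace each run of length $r_i$ by a run of length $r_iN$ in the same direction, keeping the relative order of the runs, and let $N\to\infty$. The last assertion follows from~\eqref{Mbounds}.
\end{proof}

\end{document}
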